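\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Spectral theory at a junction of open waveguides:\\ a Rellich theorem for arbitrary angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
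\maketitle

\begin{abstract}
We study time-harmonic waves in a two-dimensional medium which, outside a disc, consists of straight stratified branches separated by homogeneous sectors. We prove that a solution whose energy within radius $r$ is $o(r)$ vanishes near infinity, provided that waves propagate in at least one sector and that no branch has a complex mode. The angles between the branches are arbitrary. The result holds for scalar equations and for Maxwell's equations, and it rules out trapped modes in dielectric junctions. The condition on complex modes cannot be removed: we construct an exponentially decaying mode at a crossing of two metal films in the vacuum.
\end{abstract}

\section{Introduction}

Dielectric layers, metal films and plasmonic interfaces guide waves without the help of walls. Optical circuits are built by bending and joining such \emph{open waveguides}. One expects a junction to leak energy into its surroundings, so that it cannot hold a \emph{trapped mode}, that is, a time-harmonic field of finite energy. For a bounded scatterer, this is Rellich's theorem \cite{Rel}, on which the uniqueness theory of scattering rests. It has been extended to locally perturbed stratified media \cite{Wed}, to locally perturbed straight guides \cite{Haz}, to two aligned guides \cite{BGH}, and to media which are homogeneous in a sector of opening larger than $\pi$ \cite{BFHT}.

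Less is known when several branches leave in different directions. The closest result is due to Al Humaikani, Bonnet-Ben Dhia, Fliss and Hazard \cite{ABFH}. They prove that $\Delta u+k^2u=0$ has no square integrable solution at a junction of stratified media, under the restriction that the angles between the branches are at least $\pi/2$. Their proof expands the solution in a stratified half-plane around each branch, and such half-planes do not exist at a sharp fork. If all the guides lie in one homogeneous background and only $k$ varies, the problem resembles a many-body Schr\"odinger equation \cite{FH}, and Epstein and Mazzeo \cite{EM} have obtained a uniqueness theory in this way with no restriction on the angles. Can a general junction, with acute angles and different materials between its branches, trap a wave? Does the answer change when some of these materials are metals? The purpose of this paper is to settle both questions in two dimensions.

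Our starting point is the analysis by Cassier, Hazard and Joly \cite{CHJ1} of a plane interface between the vacuum and a Drude material (see also \cite{CHJ2}). They apply a Fourier transform along the interface and reach a Sturm--Liouville equation across it. Its Green function is built from two evanescent solutions. The boundary values of these solutions, which differ from one spectral zone to another, describe the continuous spectrum, while the zeros of their Wronskian describe the surface waves and account for an embedded eigenvalue. We perform the same reduction in each branch of the junction. The transform is now one-sided, and it is the wavenumber along the branch, rather than the frequency, that we make complex. Neighboring branches are coupled through Green's formula in the sector between them, an instance of the global relation of Fokas \cite{Fok}. This yields functional equations which continue all the transforms analytically. Continuation by such equations is classical in diffraction by a wedge, and we borrow that idea from Croisille and Lebeau \cite{CL}.

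We find that the only obstacles to the continuation are the zeros of the Wronskians which correspond to \emph{complex modes}. If there are none, and if waves propagate in at least one sector, every solution whose energy within radius $r$ is $o(r)$ vanishes near infinity (Theorem \ref{th.main}). The angles are arbitrary, the other sectors may be opaque, the principal coefficient may be discontinuous and may change sign, and the profiles of the branches are merely measurable. Maxwell's equations are covered for any wavenumber along the invariant axis. To our knowledge, the theorem is new already for $\Delta u+k^2u=0$ with acute angles and distinct wavenumbers in the sectors. Dielectric branches have no complex mode. Metal films may have some, and we show that their junctions can then trap waves (Proposition \ref{prop.cross}).

In \S\ref{s.model}, we describe the junction and the equations, and we collect a few tools from complex analysis. In \S\ref{s.reduced}, we derive the reduced problems and carry out the continuation. The Rellich theorem is proved in \S\ref{s.full}, where we also give its consequences for point spectra and for the evolution problem.

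\section{Model and method}\label{s.model}

\subsection{Junctions of stratified media}

Let $e_1,\dots,e_L$ be distinct unit vectors of $\R^2$, numbered counterclockwise, with indices taken modulo $L$. Let $n_j$ be the image of $e_j$ by the rotation of angle $\pi/2$, and set $s_j:=\bx\cdot e_j$, $t_j:=\bx\cdot n_j$. The \emph{branches} are the half-strips $\{s_j>0,\ |t_j|<h\}$. In the exterior domain $\calO:=\{|\bx|>R\}$, with $R$ large, they are separated by $L$ connected regions, the \emph{sectors}. Sector $j$ lies between branches $j$ and $j+1$, and we denote its opening by $\theta_j$.

A \emph{junction coefficient} is a real, bounded, measurable function on $\calO$ which depends only on $t_j$ in branch $j$ and is constant in each sector. Its \emph{profile} in branch $j$ is this function of $t_j$, extended to $\R$ by the constants of the two adjacent sectors. A branch may contain a single interface or several parallel guides, and need not be centered on its axis. Nothing is assumed in the disc.

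We may insert fictitious homogeneous branches, then increase $h$ and $R$. We therefore assume, without loss of generality, that
\begin{equation}\label{eq.normal}
0<\theta_j<\pi/2,\qquad R>h/\sin(\theta_j/2)\qquad\mbox{for all } j,
\end{equation}
and that the profiles are constant on each of the half-lines $\pm t>h/2$. The wedge $S_j:=\{t_j>h,\ t_{j+1}<-h\}$ then has its apex in the disc, and the coefficients are constant in the connected open set
\[
\calO_j:=\{t_j>h/2,\ t_{j+1}<-h/2\}\cap\calO .
\]

\subsection{Two propagation problems}

The first problem is the scalar equation
\begin{equation}\label{eq.S}
\dive(a\nabla u)+b\,u=0\quad\mbox{in }\calO,\qquad u\in H^1_{\rm loc}(\calO),
\end{equation}
where $a$, $1/a$ and $b$ are junction coefficients. No sign is imposed on $a$ or $b$. It includes acoustics, the Schr\"odinger equation and both polarizations of two-dimensional electromagnetism.

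The second problem concerns electromagnetic fields which depend on the third coordinate $z$ through a factor $\rme^{\rmi\beta z}$, $\beta\in\R$. For $\omega\in\R\setminus\{0\}$, it reads
\begin{equation}\label{eq.M}
\curl E=\rmi\omega\mu H,\quad \curl H=-\rmi\omega\eps E\quad\mbox{in }\calO,\qquad u:=(E,H)\in L^2_{\rm loc}(\calO)^6,
\end{equation}
where $\partial_z$ is replaced by $\rmi\beta$, and $\eps$, $\mu$, $1/\eps$, $1/\mu$ are junction coefficients.

In both problems, the Cartesian components of $u$ satisfy
\begin{equation}\label{eq.helm}
\Delta u+\kappa_j u=0\quad\mbox{in }\calO_j,
\end{equation}
where $\kappa_j$ is the value in $\calO_j$ of $b/a$, or of $\omega^2\eps\mu-\beta^2$. In particular $u$ is real analytic in $\calO_j$. Sector $j$ is called \emph{propagative} if $\kappa_j>0$. We set $(\theta_j^+,\kappa_j^+):=(\theta_j,\kappa_j)$ and $(\theta_j^-,\kappa_j^-):=(\theta_{j-1},\kappa_{j-1})$. We consider the solutions which satisfy Rellich's condition
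\begin{equation}\label{eq.rellich}
\int_{R<|\bx|<r}\mathcal{E}(u)\,\rmd\bx=o(r)\quad\mbox{as } r\to\infty,
\end{equation}
where $\mathcal{E}(u):=|u|^2+|\nabla u|^2$ for (\ref{eq.S}) and $\mathcal{E}(u):=|E|^2+|H|^2$ for (\ref{eq.M}).

The \emph{transverse equation} of a branch is the Sturm--Liouville equation
\begin{equation}\label{eq.SL}
(a\,w')'+(a\,p^2+b)\,w=0\quad\mbox{in }\R,
\end{equation}
where $a$ and $b$ are the profiles and $p\in\C$. For problem (\ref{eq.M}), a branch has two transverse equations, given by
\begin{equation}\label{eq.TETM}
(a,b)=\big(\mu^{-1},\ \omega^2\eps-\beta^2\mu^{-1}\big)\quad\mbox{and}\quad (a,b)=\big(\eps^{-1},\ \omega^2\mu-\beta^2\eps^{-1}\big).
\end{equation}
We write $a^\pm$ for the value of $a$ in $\pm t>h/2$. In all cases $b/a=\kappa_j^\pm$ there.

\begin{definition}
A complex mode of a branch is a nonzero solution $w\in H^1(\R)$ of one of its transverse equations with $p^2\notin\R$.
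\end{definition}

\begin{proposition}\label{prop.nocomplex}
Equation {\rm(\ref{eq.SL})} has no complex mode in each of the following cases:
\begin{enumerate}
\item the profile $a$ has constant sign;
\item the branch consists of a single interface between two homogeneous media, and we do not have both $a^+=-a^-$ and $\kappa_j^+=\kappa_j^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, $p^2\int a|w|^2=\int(a|w'|^2-b|w|^2)$ shows that $p^2$ is real. In the second case, a mode is proportional to $\rme^{\mp q^\pm t}$ on either side of the interface, where $(q^\pm)^2=-\kappa_j^\pm-p^2$ and $\Real q^\pm>0$. The transmission conditions give $a^+q^++a^-q^-=0$, hence $(a^+)^2(p^2+\kappa_j^+)=(a^-)^2(p^2+\kappa_j^-)$. If $p^2\notin\R$, this forces $|a^+|=|a^-|$ and $\kappa_j^+=\kappa_j^-$. Then $q^+=q^-$, so that $a^+=-a^-$.
\end{proof}

\subsection{Method of analysis: continuation of Laplace transforms}\label{s.tools}

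A function of one or several complex variables is said to be of \emph{exponential type} if it is entire and bounded by $C\rme^{C|\cdot|}$. We shall prove that the Laplace transform of $u$ along one branch has this property. We use two classical facts \cite[\S3.1 and \S7.3]{Hor}.

The first is the Paley--Wiener theorem. If $\rme^{-s}f\in L^2(0,\infty)$ and the Laplace transform of $f$ extends to a function of exponential type, then $f$ has compact support. This remains true for functions with values in a Hilbert space.

The second concerns boundary values. Let $B$ be a disc centered on the imaginary axis and $B^\pm:=B\cap\{\pm\Real p>0\}$. A function which is holomorphic in $B^+$ or $B^-$ and is $O(|\Real p|^{-m})$ has a distributional boundary value on the axis. Taking boundary values commutes with multiplication by functions holomorphic in $B$, and with local biholomorphisms preserving the axis. Two such functions, given in $B^+$ and $B^-$, which have the same boundary value form a single holomorphic function in $B$. For the Laplace transform of a tempered function, the boundary value is the Fourier transform.

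We add two elementary lemmas.

\begin{lemma}\label{lem.removable}
Let $p_0$ be the center of $B$, and let $g$ be holomorphic in $B\setminus\{p_0\}$ with $|g(p)|\le C|\Real p|^{-m}$. If $g(p_0+x)=o(1/x)$ as $x\searrow0$, then $g$ is holomorphic at $p_0$.
\end{lemma}

\begin{proof}
Let $r:=|p-p_0|$ be small. The mean of $\log(1/|\Real\cdot|)$ over the disc of center $p$ and radius $r/2$ is at most $C+\log(1/r)$. As $\log|g|$ is subharmonic, we get $|g(p)|\le Cr^{-m}$. Thus $p_0$ is at worst a pole, and the last assumption excludes a pole.
\end{proof}

\begin{lemma}\label{lem.division}
Let $W\not\equiv0$ be holomorphic for $|p|>r_0$, with $|W(p)|\le C\rme^{C|p|}$. Let $Y$ be holomorphic in $\{|p|>r_0,\ \varphi_1<\arg p<\varphi_2\}$, with $|WY|\le C\rme^{C|p|}$. Then $|Y(p)|\le C'\rme^{C'|p|}$ for large $p$ in any closed subsector.
\end{lemma}

\begin{proof}
The mean of $\log|W|$ on the circle $|p|=r$ is a finite convex function of $\log r$, so it is at least $-C\log r$ for large $r$. Together with the upper bound on $W$, this shows that the mean of the negative part $\log^-|W|$ on this circle is $O(r)$. Hence the mean of $\log^-|W|$ over a disc of center $p$ and radius $\epsilon|p|$ is $O(|p|)$, for fixed $\epsilon<1/2$. We conclude by averaging $\log|Y|\le\log|WY|+\log^-|W|$ over such a disc.
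\end{proof}

\section{Spectral analysis of the reduced problems}\label{s.reduced}

In this section, $u$ is a solution of (\ref{eq.S}) or (\ref{eq.M}) which satisfies (\ref{eq.rellich}).

\subsection{The reduced problem of a branch}

Let $\chi$ be a smooth function equal to $0$ for $|\bx|\le R+1$ and to $1$ for $|\bx|\ge R+2$. Set $v:=\chi u$ and, for $\Real p>0$ and $|t|\le h$,
\[
\hat v_j(t,p):=\int_0^\infty \rme^{-ps}\,v(se_j+tn_j)\,\rmd s .
\]
Our unknowns are the transformed Cauchy data on the two sides of the branch:
\[
D_j^\pm(p):=\hat v_j(\pm h,p),\qquad N_j^\pm(p):=\pm\partial_t\hat v_j(\pm h,p),\qquad Y_j:=(D_j^+,N_j^+,D_j^-,N_j^-).
\]
By interior elliptic estimates for (\ref{eq.helm}), the traces of $v$ and $\partial_tv$ on $t=\pm h$ are smooth, and their squared $L^2(0,r)$ norms are $o(r)$. By the Cauchy--Schwarz inequality, $Y_j$ is holomorphic for $\Real p>0$, bounded for $\Real p\ge1$, and
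\begin{equation}\label{eq.boundY}
Y_j(p)=o(1/\Real p)\quad\mbox{as }\Real p\searrow0,\quad\mbox{uniformly in }\Imag p .
\end{equation}
For $q\in\C$, we define
\begin{equation}\label{eq.defF}
F_j^\pm(p,q):=\rme^{-qh}\big(N_j^\pm(p)+q\,D_j^\pm(p)\big).
\end{equation}
This combination vanishes on the wave $\rme^{\mp qt}$, so it measures the departure from an evanescent behavior on the side $\pm t>0$. The next proposition recovers $Y_j$ from these two quantities.

\begin{proposition}\label{prop.branch}
There exist a scalar function $W_j$, matrices $A_j^\pm$ and a vector $Z_j$, all of exponential type in $(p,q^-,q^+)\in\C^3$, such that
\begin{equation}\label{eq.branch}
W_j\,Y_j(p)=A_j^+F_j^+(p,q^+)+A_j^-F_j^-(p,q^-)+Z_j\qquad\mbox{for }\Real p>0,\ q^\pm\in\C .
\end{equation}
If branch $j$ has no complex mode, then $W_j\neq0$ whenever $p^2\notin\R$, $(q^\pm)^2=-\kappa_j^\pm-p^2$ and $\Real q^\pm>0$.
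\end{proposition}

\begin{proof}
We drop the index $j$. We write $f\simeq g$ when $f-g$ extends to a function of exponential type, with values in $L^2(-h,h)$ if it depends on $t$.

\emph{Step 1: the scalar problem.} Let $w:=\hat v$ and let $\sigma$ be the Laplace transform of $\chi a\,\partial_tu$. In the branch, we have $\partial_tv=\chi\partial_tu+u\,\partial_t\chi$ and
\[
\partial_t(\chi a\,\partial_tu)+a\,\partial_s(\partial_sv-u\,\partial_s\chi)+bv=a\nabla u\cdot\nabla\chi .
\]
Since $\nabla\chi$ has compact support, it follows that
\begin{equation}\label{eq.system}
w'\simeq\sigma/a,\qquad \sigma'\simeq-(ap^2+b)\,w\qquad\mbox{in }(-h,h).
\end{equation}
The remainders are smooth near $t=\pm h$, so that $\sigma(\pm h)\simeq\pm a^\pm N^\pm$. Gronwall's lemma, applied to $(w,\sigma/(1+|p|))$, shows that the propagator of the homogeneous system is of exponential type in $p$, uniformly in $t$. Let $M(p)$ be this propagator from $-h$ to $h$. Variation of constants gives
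\begin{equation}\label{eq.transfer}
(D^+,\ a^+N^+)^\top\simeq M\,(D^-,\ -a^-N^-)^\top .
\end{equation}
We define
\[
W(p,q^-,q^+):=(a^+q^+,\ 1)\,M(p)\,(1,\ a^-q^-)^\top .
\]
Multiply (\ref{eq.transfer}) on the left by $(a^+q^+,1)$ and substitute $N^\pm=\rme^{q^\pm h}F^\pm-q^\pm D^\pm$. This yields
\[
W D^-\simeq a^+\rme^{q^+h}F^++a^-\rme^{q^-h}\,\big[(a^+q^+,\ 1)\,M\,(0,\ 1)^\top\big]\,F^- .
\]
The formula for $WN^-$ follows from (\ref{eq.defF}), and those for $WD^+$ and $WN^+$ from (\ref{eq.transfer}). This proves (\ref{eq.branch}).

When $(q^\pm)^2=-\kappa^\pm-p^2$, the function $W$ is the Wronskian of the solutions of (\ref{eq.SL}) which equal $\rme^{q^-(t+h)}$ for $t<-h$ and $\rme^{-q^+(t-h)}$ for $t>h$. If it vanishes with $\Real q^\pm>0$ and $p^2\notin\R$, these solutions are proportional and provide a complex mode.

\emph{Step 2: Maxwell's equations.} Let $\hat E$ and $\hat H$ be the transforms of $\chi E$ and $\chi H$, written in the direct frame $(s,t,z)$. Then
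\begin{align}
\big(\hat E_z'-\rmi\beta\hat E_t,\ \ \rmi\beta\hat E_s-p\hat E_z,\ \ p\hat E_t-\hat E_s'\big)&\simeq\rmi\omega\mu\hat H,\label{eq.max1}\\
\big(\hat H_z'-\rmi\beta\hat H_t,\ \ \rmi\beta\hat H_s-p\hat H_z,\ \ p\hat H_t-\hat H_s'\big)&\simeq-\rmi\omega\eps\hat E .\label{eq.max2}
\end{align}
For a vector $V$, set $V_\perp:=\rmi\beta V_s-pV_z$ and $V_\parallel:=pV_s+\rmi\beta V_z$. From (\ref{eq.max1}) and (\ref{eq.max2}),
\[
\hat E_\perp'\simeq-\rmi\omega\mu\hat H_\parallel,\qquad
\hat H_\parallel'\simeq(p^2-\beta^2)\hat H_t-\rmi\omega\eps\hat E_\perp,\qquad
\hat E_\perp\simeq\rmi\omega\mu\hat H_t .
\]
Hence $(w,\sigma)=(\hat E_\perp,-\rmi\omega\hat H_\parallel)$ satisfies (\ref{eq.system}) with the first pair of (\ref{eq.TETM}). Likewise $(\hat H_\perp,\rmi\omega\hat E_\parallel)$ satisfies it with the second pair. The quantities (\ref{eq.defF}) attached to $\hat E_\perp$ and $\hat H_\perp$ are combinations of the components of $F^\pm$ with coefficients $\rmi\beta$ and $-p$. So Step 1 applies to both systems, with Wronskians $W^{(1)}$ and $W^{(2)}$.

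The tangential components are recovered from
\begin{equation}\label{eq.recover}
(p^2-\beta^2)V_s=\rmi\beta V_\perp+pV_\parallel,\qquad (p^2-\beta^2)V_z=\rmi\beta V_\parallel-pV_\perp .
\end{equation}
Near $t=\pm h$, the coefficients are constant and the remainders are smooth. There, (\ref{eq.max1}) and (\ref{eq.max2}) express the normal components, and the $t$-derivatives of all components, as combinations of the tangential ones with coefficients polynomial in $p$, up to terms of exponential type. Thus (\ref{eq.branch}) holds with $W:=(p^2-\beta^2)\,W^{(1)}W^{(2)}$, and the last assertion follows from Step 1.
\end{proof}

\subsection{Coupling of two branches through a sector}

Fix a branch $j$ and a side $\pm$, and write $(\theta,\kappa):=(\theta_j^\pm,\kappa_j^\pm)$. We introduce the complex curve
\[
\Gamma:=\{(p,q)\in\C^2\mid p^2+q^2+\kappa=0\}
\]
and its involution
\[
p^\sharp:=p\cos\theta+q\sin\theta,\qquad q^\sharp:=p\sin\theta-q\cos\theta .
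\]
If $\kappa=k^2>0$, we parametrize $\Gamma$ by $\psi\in\C/2\pi\mathbb{Z}$:
\begin{equation}\label{eq.psi}
p=\rmi k\cos\psi,\qquad q=\rmi k\sin\psi,\qquad\mbox{so that}\quad p^\sharp=\rmi k\cos(\psi-\theta).
\end{equation}

\begin{proposition}\label{prop.sector}
There exists a function $g_j^\pm$ of exponential type on $\C^2$ such that the relation
\begin{equation}\label{eq.sector}
F_j^\pm(p,q)+F_{j\pm1}^\mp(p^\sharp,q^\sharp)=g_j^\pm(p,q)
\end{equation}
holds
\begin{enumerate}
\item at each point of $\Gamma$ where $\Real p>0$ and $\Real p^\sharp>0$;
\item if $\kappa>0$, between boundary values, in the sense of distributions in the real variable $\psi\notin\{0,\theta\}+\pi\mathbb{Z}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\sharp$ is an involution, it suffices to treat the sign $+$. In $S_j$, the function $f:=(\Delta+\kappa)v$ has bounded support, and $v$ vanishes near the apex. For $(p,q)\in\Gamma$, let
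\[
\phi:=\rme^{-ps_j-qt_j}=\rme^{-p^\sharp s_{j+1}+q^\sharp t_{j+1}},
\]
which satisfies $(\Delta+\kappa)\phi=0$. If $\Real p>0$ and $\Real p^\sharp>0$, it decays exponentially in $S_j$, and Green's formula gives
\[
\int_{S_j}f\phi\,\rmd\bx=\int_{\partial S_j}(\phi\,\partial_\nu v-v\,\partial_\nu\phi)=-F_j^+(p,q)-F_{j+1}^-(p^\sharp,q^\sharp),
\]
where $\nu$ is the outward normal. This is the first assertion, with $g_j^+:=-\int_{S_j}f\phi$.

For the second one, let $\gamma$ be a smooth function on $\R/2\pi\mathbb{Z}$ which vanishes near $\{0,\theta\}+\pi\mathbb{Z}$, and set $\Phi:=\int\gamma(\psi)\,\phi\,\rmd\psi$. By stationary phase, $|\Phi|+|\nabla\Phi|=O(|\bx|^{-1/2})$. On the two sides of $S_j$, the phase has no critical point in the support of $\gamma$, so $\Phi$ and $\nabla\Phi$ decrease rapidly there.

We apply Green's formula to $v$ and $\zeta(|\bx|/r)\Phi$, where $\zeta$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $(\Delta+\kappa)(\zeta(|\bx|/r)\Phi)$ is $O(r^{-3/2})$ and is supported in $r\le|\bx|\le2r$. By (\ref{eq.rellich}), its integral against $v$ is $O(r^{-3/2})\cdot O(r)\cdot o(r^{1/2})=o(1)$. Letting $r\to\infty$, we obtain
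\[
\int_{S_j}f\Phi\,\rmd\bx=\int_{\partial S_j}(\Phi\,\partial_\nu v-v\,\partial_\nu\Phi).
\]
By the definition of the Fourier transform of a tempered function, this is (\ref{eq.sector}) tested against $\gamma$.
\end{proof}

\subsection{Analytic continuation}

From now on, we assume that no branch has a complex mode. By Proposition \ref{prop.nocomplex}, the fictitious branches do not affect this assumption.

\subsubsection{Spectral zones and the transfer map}

Let $Q:=\{\Real p<0,\ \Imag p>0\}$ and keep the notation $(\theta,\kappa)$. For $p=-x+\rmi y\in Q$, the number $-\kappa-p^2$ has imaginary part $2xy>0$. We denote by $q(p)=\alpha+\rmi\eta$ its square root with $\alpha,\eta>0$, so that
\begin{equation}\label{eq.alphaeta}
\alpha\eta=xy,\qquad \alpha^2-\eta^2=y^2-x^2-\kappa .
\end{equation}
This function is holomorphic in $Q$ and continuous in $\overline Q$. The half-axis $p=\rmi y$, $y>0$, splits into two zones:
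\[
q(\rmi y)=\sqrt{y^2-\kappa}\ \mbox{ if } y^2>\kappa\ \mbox{ (evanescent)},\qquad
q(\rmi y)=\rmi\sqrt{\kappa-y^2}\ \mbox{ if } y^2<\kappa\ \mbox{ (propagative)}.
\]
In both, $q$ extends holomorphically across the axis. We call
\[
T(p):=p\cos\theta+q(p)\sin\theta
\]
the \emph{transfer map}. It gives the wavenumber with which a plane wave of the sector is seen by the neighboring branch. We write $q_j^\pm$ and $T_j^\pm$ when the branch and the side must be specified.

The following lemma replaces the restriction on the angles. It says that, as long as they stay in $Q$, successive transfers move points upward and toward the imaginary axis at a geometric rate.

\begin{lemma}\label{lem.T}
Let $p=-x+\rmi y\in Q$.
\begin{enumerate}
\item If $\Real T(p)\le0$, then $\Real T(p)>-x\cos\theta$ and $\Imag T(p)\ge y/\cos\theta$.
\item If $x\le1$ and $y^2>1+\kappa+\cot^2\theta$, then $\Real T(p)>0$.
\end{enumerate}
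\end{lemma}

\begin{proof}
We have $\Real T(p)=\alpha\sin\theta-x\cos\theta>-x\cos\theta$. If $\Real T(p)\le0$, then $\alpha\le x\cot\theta$, so $\eta\ge y\tan\theta$ by (\ref{eq.alphaeta}). Hence $\Imag T(p)=y\cos\theta+\eta\sin\theta\ge y/\cos\theta$. In the second case, (\ref{eq.alphaeta}) gives $\alpha^2\ge y^2-x^2-\kappa>\cot^2\theta$, whence $\alpha\sin\theta>x\cos\theta$.
\end{proof}

\subsubsection{Continuation to the cut plane}

With $q=q_j^\pm(p)$, so that $p^\sharp=T_j^\pm(p)$, we define
\begin{equation}\label{eq.defG}
G_j^\pm(p):=g_j^\pm(p,q)-F_{j\pm1}^\mp(p^\sharp,q^\sharp).
\end{equation}
This makes sense wherever $Y_{j\pm1}$ is defined at $T_j^\pm(p)$. Substituting (\ref{eq.sector}) into (\ref{eq.branch}) suggests the functional equation
\begin{equation}\label{eq.functional}
W_j\,Y_j=A_j^+G_j^++A_j^-G_j^-+Z_j,
\end{equation}
where the coefficients are evaluated at $(p,q_j^-(p),q_j^+(p))$.

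\begin{proposition}\label{prop.continuation}
Each $Y_j$ extends holomorphically to $\C\setminus(-\infty,0]$, and {\rm(\ref{eq.functional})} holds in $Q$.
\end{proposition}

\begin{proof}
For $\ell,\delta>0$, let
\[
U(\ell,\delta):=\{\Real p>0\}\cup\{\Real p>-\ell,\ \Imag p>\delta\}.
\]
Set $c:=\max_j\cos\theta_j\in(0,1)$ and choose $\delta_0>0$ with $\delta_0^2>1+\kappa_j+\cot^2\theta_j$ for all $j$. We consider two kinds of pairs $(U,U')$:
\[
\mbox{(I)}\ \ U=\{\Real p>0\},\ U'=U(1,\delta_0);\qquad
\mbox{(II)}\ \ U=U(\ell,\delta),\ U'=U(\ell/c,\,c\delta).
\]
We claim that if all the $Y_j$ are holomorphic in $U$, then they extend to $U'$ and satisfy (\ref{eq.functional}) in $Q\cap U'$. Applying (I) once and (II) repeatedly, we then cover the upper half-plane. The lower half-plane is treated in the same way, with the mirror image of $Q$.

\emph{Step 1: definition in $Q\cap U'$.} By Lemma \ref{lem.T}, the maps $T_j^\pm$ send $Q\cap U'$ into $U$, so the $G_j^\pm$ are holomorphic in $Q\cap U'$. By Proposition \ref{prop.branch}, $W_j$ does not vanish in $Q$. Hence
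\[
\widetilde Y_j:=W_j^{-1}\big(A_j^+G_j^++A_j^-G_j^-+Z_j\big)
\]
is holomorphic in $Q\cap U'$. We must show that it joins $Y_j$ holomorphically at each point $\rmi y_0\in U'$. Below, $B$ is a sufficiently small disc centered at $\rmi y_0$.

\emph{Step 2: a bound in $B^-$.} Fix a side and drop the indices. One of the following cases occurs.

(a) $T(\rmi y_0)\in U$. Then $G$ is bounded in $B^-$. This case includes the evanescent zone, where $\Real T(\rmi y_0)>0$, and in particular it always holds for the pair (I).

(b) $T(\rmi y_0)\notin U$. Then we are dealing with a pair (II), and $q(\rmi y_0)=\rmi\eta_0$ with $\eta_0\ge0$. Moreover
\[
y_0\cos\theta+\eta_0\sin\theta\le\delta<y_0/c\le y_0/\cos\theta,
\]
so $\eta_0<y_0\tan\theta$. By (\ref{eq.alphaeta}) and the continuity of $\eta$, there is $c_0>0$ such that
\[
\Real T(p)=x\big(y\,\eta^{-1}\sin\theta-\cos\theta\big)\ge c_0\,x\qquad\mbox{in } B^-.
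\]
By (\ref{eq.boundY}), we get $G=O(1/x)$ in $B^-$.

Next, near $\rmi y_0$, the function $W_j(p,q_j^-(p),q_j^+(p))$ is holomorphic in the variable $(p-\rmi y_0)^{1/2}$ and does not vanish identically. So its zeros on the axis are isolated, and $|W_j|\ge C^{-1}|p-\rmi y_0|^m$ in $B^-$ for some $m\ge0$. Therefore
\begin{equation}\label{eq.boundleft}
|\widetilde Y_j(p)|\le C|\Real p|^{-m-1}\qquad\mbox{in } B^-.
\end{equation}

\emph{Step 3: regular points.} We call $\rmi y_0$ regular if $W_j\neq0$ there and if $y_0^2\notin\{\kappa,\kappa\cos^2\theta\}$ for both sides. The other points of the axis in $U'$ are isolated. At a regular point, $q$ is holomorphic in $B$. We show, for each side, that $F(p,q(p))$ in $B^+$ and $G$ in $B^-$ form one holomorphic function.

If $y_0^2>\kappa$, then $\Real T>0$ in $B$. Hence $G$ is holomorphic in $B$, and it equals $F(p,q(p))$ in $B^+$ by the first part of Proposition \ref{prop.sector}.

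If $y_0^2<\kappa$, the point $(\rmi y_0,q(\rmi y_0))$ corresponds in (\ref{eq.psi}) to some $\psi\in(0,\pi/2)$, and $\psi\neq\theta$ because $y_0^2\neq\kappa\cos^2\theta$. So $T$ is biholomorphic near $\rmi y_0$ and preserves the imaginary axis. In case (a), $Y_{j\pm1}$ is holomorphic near $T(\rmi y_0)$. In case (b), $T$ maps $B^-$ into the right half-plane. In either case, the boundary value of $G$ from $B^-$ is given by (\ref{eq.defG}) with the boundary value of $Y_{j\pm1}$ from the right. By the second part of Proposition \ref{prop.sector}, it equals the boundary value of $F(p,q(p))$ from $B^+$. The two functions therefore join, as recalled in \S\ref{s.tools}.

Comparing (\ref{eq.branch}) with the definition of $\widetilde Y_j$, we conclude that $Y_j$ and $\widetilde Y_j$ form one holomorphic function in $B$.

\emph{Step 4: the remaining points.} Near such a point, Step 3 provides a holomorphic function in $B\setminus\{\rmi y_0\}$. It satisfies (\ref{eq.boundY}) in $B^+$ and (\ref{eq.boundleft}) in $B^-$, so its singularity is removable by Lemma \ref{lem.removable}. This proves the claim.
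\end{proof}

\subsubsection{Growth at infinity}

\begin{proposition}\label{prop.growth}
For each $\varphi<\pi$, there is a constant $C$ such that $|Y_j(p)|\le C\rme^{C|p|}$ for all $j$, $|\arg p|\le\varphi$ and $|p|\ge C$.
\end{proposition}

\begin{proof}
For large $p\in Q$, we have $q(p)=-\rmi p\,(1+\kappa/p^2)^{1/2}$. This expression is holomorphic for $|p|>r_0$, with $r_0$ large, and it gives
\begin{equation}\label{eq.rotation}
T(p)=\rme^{-\rmi\theta}p+O(1/|p|).
\end{equation}
With this determination, $W_j$ satisfies the assumptions of Lemma \ref{lem.division}. Moreover $T$ maps $\{|p|>r_0,\ \Imag p>0\}$ into $\C\setminus(-\infty,0]$, so that (\ref{eq.functional}) holds in this set by analytic continuation.

Let $\theta_{\min}$ and $\theta_{\max}$ be the extreme values of the $\theta_j$. The statement is true for $\varphi<\pi/2$, since $Y_j$ is bounded for $\Real p\ge1$. Assume that it holds for some $\varphi>\theta_{\max}$, and set $\varphi^*:=\min(\varphi+\theta_{\min}/2,\pi)$. For large $p$ with $0<\arg p<\varphi^*$, formula (\ref{eq.rotation}) shows that $|\arg T_j^\pm(p)|\le\varphi$. Thus $|W_jY_j|\le C\rme^{C|p|}$ there, by (\ref{eq.functional}). Lemma \ref{lem.division}, applied to each component, and the symmetric argument in the lower half-plane give the statement for every angle smaller than $\varphi^*$. Starting from $\varphi\in(\theta_{\max},\pi/2)$, we reach any angle smaller than $\pi$ in finitely many steps.
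\end{proof}

\section{Spectral theory of the full junction and application to the evolution problem}\label{s.full}

\subsection{The Rellich theorem}

So far, the signs of the $\kappa_j$ have played no role, and singularities may remain on the negative real axis. They correspond to fields which decay along a branch without oscillating. A propagative sector removes them, because such a field would oscillate along the next branch.

\begin{theorem}\label{th.main}
Consider a junction with any number of branches and arbitrary angles. Assume that at least one sector is propagative and that no branch has a complex mode. Then every solution of {\rm(\ref{eq.S})} or {\rm(\ref{eq.M})} which satisfies {\rm(\ref{eq.rellich})} vanishes outside a bounded set.
\end{theorem}

\begin{proof}
Let sector $j$ be propagative, and write $\kappa=\kappa_j=k^2$ and $\theta=\theta_j$.

\emph{Step 1: $D_j^+$ and $N_j^+$ are entire.} In the parametrization (\ref{eq.psi}), the subset of $\Gamma$ where $p\in(-\infty,0]$ is
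\[
\Sigma:=\{\Real\psi=\pi/2,\ \Imag\psi\le0\}\cup\{\Real\psi=-\pi/2,\ \Imag\psi\ge0\},
\]
and the subset where $p^\sharp\in(-\infty,0]$ is $\Sigma+\theta$. As $0<\theta<\pi/2$, these four half-lines are disjoint, and their complement in the cylinder $\C/2\pi\mathbb{Z}$ is connected. By Proposition \ref{prop.continuation}, $F_j^+(p,q)$ is holomorphic outside $\Sigma$, and $F_{j+1}^-(p^\sharp,q^\sharp)$ is holomorphic outside $\Sigma+\theta$.

Relation (\ref{eq.sector}) holds on a nonempty open subset of $\Gamma$, hence in the whole complement of the half-lines. It therefore extends $F_j^+$ holomorphically to all of $\Gamma$. Now
\begin{equation}\label{eq.invert}
D_j^+(p)=\frac{\rme^{qh}F_j^+(p,q)-\rme^{-qh}F_j^+(p,-q)}{2q},\qquad
N_j^+(p)=\frac{\rme^{qh}F_j^+(p,q)+\rme^{-qh}F_j^+(p,-q)}{2}.
\end{equation}
In a neighborhood of the real axis, $q=\rmi\sqrt{k^2+p^2}$ is holomorphic and does not vanish. So (\ref{eq.invert}) extends $D_j^+$ and $N_j^+$ across $(-\infty,0]$.

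\emph{Step 2: they are of exponential type.} For $|\arg p|\le\pi-\theta/2$, the required bound is given by Proposition \ref{prop.growth}. For the other large $p$, the two choices of $q$ give $p^\sharp=\rme^{\mp\rmi\theta}p+O(1/|p|)$, so $|\arg p^\sharp|\le\pi-\theta/4$. The bound then follows from (\ref{eq.invert}), (\ref{eq.sector}) and Proposition \ref{prop.growth}.

\emph{Step 3: $u$ vanishes in $\calO_j$.} By the Paley--Wiener theorem, $u$ and $\partial_tu$ vanish on the line $t_j=h$ for large $s_j$. Equation (\ref{eq.helm}) then shows that all the derivatives of $u$ vanish there. Since $u$ is analytic in the connected set $\calO_j$, it vanishes in $\calO_j$.

\emph{Step 4: going around the junction.} In branch $j+1$, the solutions of (\ref{eq.system}) now have zero data at $t=-h$. So they are of exponential type in $p$, uniformly in $t$. For the scalar problem, this means that $\hat v_{j+1}$ is of exponential type with values in $L^2(-h,h)$.

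The same is true for Maxwell's equations. Indeed, once the normal components are eliminated, (\ref{eq.max1}) and (\ref{eq.max2}) form a linear differential system for the tangential components, with entire coefficients and source and with zero initial data. These components are thus entire, and (\ref{eq.recover}) shows that they are of exponential type. The normal components follow from (\ref{eq.max1}) and (\ref{eq.max2}).

By the Paley--Wiener theorem, $u$ vanishes in branch $j+1$ for large $s_{j+1}$. This region meets $\calO_{j+1}$, so $u=0$ in $\calO_{j+1}$ by analyticity. Repeating this step $L$ times completes the proof.
\end{proof}

\begin{remark}
A propagative sector is needed, and $o(r)$ cannot be replaced by $O(r)$ in {\rm(\ref{eq.rellich})}. Both facts are already seen in a homogeneous medium. For $\kappa<0$ and $\kappa=0$, the functions $K_0(\sqrt{-\kappa}\,|\bx|)$ and $(x_1+\rmi x_2)^{-2}$ are solutions of finite energy in $\calO$. For $\kappa>0$, the Hankel function $H_0^{(1)}(\sqrt\kappa\,|\bx|)$ has energy $O(r)$.
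\end{remark}

\subsection{Point spectrum of a junction}

Suppose now that the coefficients are defined and bounded in the whole plane, as well as $1/a$, $1/\eps$ and $1/\mu$. A solution in $\R^2$ which vanishes outside a bounded set vanishes everywhere in each of the following situations.
\begin{itemize}
\item The problem is scalar and $a>0$. Indeed, in the plane, real uniformly elliptic equations in divergence form with bounded measurable coefficients have the unique continuation property \cite{Ale}.
\item The medium is \emph{piecewise homogeneous}: the coefficients are constant in finitely many connected regions separated by finitely many smooth arcs. Indeed, if $u$ vanishes on one side of an arc, it solves near this arc the constant coefficient equation of the other side. It is therefore analytic across the arc, and vanishes in the adjacent region.
\end{itemize}

\begin{corollary}\label{cor.spectrum}
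The following statements hold for any junction.
\begin{enumerate}
\item If $a$ and $\rho$ are junction coefficients, bounded above and below by positive constants in $\R^2$, the operator $-\rho^{-1}\dive(a\nabla\cdot)$ in $L^2(\R^2,\rho\,\rmd\bx)$ has no eigenvalue.
\item If $V\in L^\infty(\R^2)$ is real and is a junction coefficient with values $V_j$ in the sectors, the operator $-\Delta+V$ has no eigenvalue larger than $\min_jV_j$.
\item If the medium is piecewise homogeneous with $\eps,\mu>0$, taking the values $\eps_j,\mu_j$ in the sectors, Maxwell's equations have no guided mode $(E,H)\in L^2(\R^2)^6$ with $\beta^2<\omega^2\max_j\eps_j\mu_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, an eigenvalue $\lambda$ would be positive, and we take $b=\lambda\rho$. In the second, we take $a=1$ and $b=\lambda-V$. In all three cases, the solution has finite energy, some sector is propagative, and Proposition \ref{prop.nocomplex} excludes complex modes. We conclude by Theorem \ref{th.main} and unique continuation.
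\end{proof}

Note that the second statement covers the energies between $\min_jV_j$ and $\max_jV_j$. They do not lie above all the thresholds, as the many-body argument of \cite{FH} would require.

\subsection{A trapped mode at a crossing of metal films}

It is known in the physical literature that four quadrants, filled alternately with the vacuum and with the medium $\eps=\mu=-1$, form an open cavity \cite{Not,PR}. This is the degenerate case excluded in Proposition \ref{prop.nocomplex}, in which the Wronskian vanishes identically. It is also known that layered metal--dielectric structures can have complex modes \cite{SPG}. We show that ordinary nonmagnetic films surrounded by the vacuum are enough to defeat Rellich's theorem. We use units in which $\omega=1$ and the vacuum has $\eps=\mu=1$.

\begin{proposition}\label{prop.cross}
Let $0<\nu<1$. There exists $d>0$ with the following property. Define
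\[
(\eps,\mu):=\begin{cases}
(1,\ 1)&\mbox{if } |x_1|>d\mbox{ and }|x_2|>d,\\
\big(\nu^2,\ -(1+2\nu)/\nu^2\big)&\mbox{if } |x_1|<d\mbox{ and }|x_2|<d,\\
(-\nu,\ 1)&\mbox{in the four remaining half-strips}.
\end{cases}
\]
Then $\dive(\eps^{-1}\nabla u)+\mu u=0$ has a nonzero, exponentially decaying solution $u\in H^1(\R^2)$.
\end{proposition}

\begin{proof}
For $\xi>0$, let $q_0$ and $q_1$ be the principal square roots of $\rmi\xi-1/2$ and $\rmi\xi+\nu+1/2$. Then $|q_0|<|q_1|$ and $0<\arg q_1<\pi/4<\arg q_0<\pi/2$. So $\nu q_0/q_1$ lies in the unit disc and in the open first quadrant. It follows that $\Lambda:=\artanh(\nu q_0/q_1)$ is a continuous function of $\xi$ with values in this quadrant.

As $\xi\to0$, we have $\arg\Lambda\to\pi/2$ and $\arg q_1\to0$. As $\xi\to\infty$, we have $\arg\Lambda\to0$ and $\arg q_1\to\pi/4$. Hence the two arguments agree for some $\xi$. For this value, $d:=\Lambda/q_1$ is positive and $\tanh(q_1d)=\nu q_0/q_1$.

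Let $\eps_1(t):=-\nu$ and $f(t):=\cosh(q_1t)$ for $|t|<d$. Let $\eps_1(t):=1$ and $f(t):=\cosh(q_1d)\,\rme^{-q_0(|t|-d)}$ for $|t|>d$. By the choice of $d$, both $f$ and $f'/\eps_1$ are continuous, and
\[
\eps_1\,(f'/\eps_1)'+(\eps_1-1/2)\,f=\rmi\xi f\quad\mbox{in }\R .
\]
Set $u(\bx):=f(x_1)\overline{f(x_2)}$. Since $\eps=\eps_1(x_1)\,\eps_1(x_2)$, the terms $\pm\rmi\xi$ cancel and we get
\[
\eps\dive(\eps^{-1}\nabla u)=-\big(\eps_1(x_1)+\eps_1(x_2)-1\big)\,u=-\eps\mu\,u .
\]
Finally, $u$ decays exponentially because $\Real q_0>0$.
\end{proof}

Here all four sectors are propagative, and $f$ is a complex mode of each film, with $p^2=-1/2-\rmi\xi$. All the values of $\eps$ and $\mu$ are at most $1$, so they are those of lossless Drude materials at the frequency $\omega=1$. We do not know how to characterize the junctions with complex modes which actually trap a wave.

\subsection{The evolution problem for a bent Drude interface}

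Let $\mathcal{D}\subset\R^2$ be a polygonal domain, bounded by finitely many segments and half-lines. We assume that the half-lines go to infinity in distinct directions and that the complement of $\mathcal{D}$ contains an open sector. Let $\mathcal{D}$ be filled with a Drude material of plasma frequencies $\Omega_{\rm e},\Omega_{\rm m}>0$, and its complement with the vacuum. Denoting the time by $\tau$, the transverse electric equations are
\[
\partial_\tau E=\curl H-\mathbf{1}_{\mathcal D}J,\quad \partial_\tau H=-\curl E-\mathbf{1}_{\mathcal D}K,\quad
\partial_\tau J=\Omega_{\rm e}^2E|_{\mathcal D},\quad \partial_\tau K=\Omega_{\rm m}^2H|_{\mathcal D},
\]
with $E$ and $J$ scalar. They take the form $\partial_\tau\mathbf{U}+\rmi\mathbb{A}\mathbf{U}=0$ for $\mathbf{U}=(E,H,J,K)$, with the norm
\[
\|\mathbf{U}\|^2=\|E\|^2+\|H\|^2+\Omega_{\rm e}^{-2}\|J\|^2+\Omega_{\rm m}^{-2}\|K\|^2 .
\]
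The Hamiltonian $\mathbb{A}$ is self-adjoint, being a bounded symmetric perturbation of that of the vacuum. Its point spectrum was computed in \cite{CHJ1} when $\mathcal{D}$ is a half-plane. Bending the interface creates no new eigenvalue.

\begin{corollary}
The point spectrum of $\mathbb{A}$ is contained in $\{0,\pm\Omega_{\rm m}\}$ if $\Omega_{\rm e}\neq\Omega_{\rm m}$, and in $\{0,\pm\Omega_{\rm m}/\sqrt2,\pm\Omega_{\rm m}\}$ otherwise. For any real $\omega$ outside this set and any $\mathbf{G}$ of finite energy, the solution of $\partial_\tau\mathbf{U}+\rmi\mathbb{A}\mathbf{U}=\rme^{-\rmi\omega\tau}\mathbf{G}$ with $\mathbf{U}(0)=0$ satisfies $\|\mathbf{U}(\tau)\|=o(\tau)$ as $\tau\to\infty$.
\end{corollary}

\begin{proof}
Let $\mathbb{A}\mathbf{U}=\omega\mathbf{U}$ with $\omega\notin\{0,\pm\Omega_{\rm m}\}$. The fields $H$, $J$ and $K$ are determined linearly by $E$. Eliminating them, we find that $E\in H^1(\R^2)$ solves (\ref{eq.S}) in the whole plane with $a=1/\mu$ and $b=\omega^2\eps$, where
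\[
\eps=1-\mathbf{1}_{\mathcal D}\,\Omega_{\rm e}^2/\omega^2,\qquad \mu=1-\mathbf{1}_{\mathcal D}\,\Omega_{\rm m}^2/\omega^2 .
\]
The vacuum sector is propagative and each branch is a single interface. By Proposition \ref{prop.nocomplex}, there is no complex mode unless $\eps=\mu=-1$ in $\mathcal D$, that is, unless $\Omega_{\rm e}=\Omega_{\rm m}=\sqrt2\,|\omega|$. Apart from this case, Theorem \ref{th.main} and unique continuation give $E=0$, hence $\mathbf{U}=0$.

Let $\mathbb{E}$ be the spectral measure of $\mathbb{A}$. Duhamel's formula yields
\[
\frac{\|\mathbf{U}(\tau)\|^2}{\tau^2}=\int_\R\left|\frac{\sin((\lambda-\omega)\tau/2)}{(\lambda-\omega)\tau/2}\right|^2\rmd\|\mathbb{E}(\lambda)\mathbf{G}\|^2 .
\]
By dominated convergence, this tends to $\|\mathbb{E}(\{\omega\})\mathbf{G}\|^2$, which is zero when $\omega$ is not an eigenvalue.
\end{proof}

Thus, away from these few frequencies, no corner or bend of the interface, however sharp, produces the linear growth in time found in \cite{CHJ1}. Proposition \ref{prop.cross} shows that a junction of films can produce it. Our method uses the fact that, in the plane, the branches are cyclically ordered, and junctions of fibers in three dimensions remain outside its scope.

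\end{document}
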